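# The minimum number of spanning trees in a connected regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarnak asked how few spanning trees a connected $d$-regular graph on $n$ vertices can have. In 1990 Alon asked for the exponential growth rate $c(d)$ of this minimum, which has been known only for $d\le4$. We prove that $c(d)=\big((d-1)(d+1)^{d-2}\big)^{1/(d+1)}$ for every $d\ge5$. We also determine the minimum up to a constant factor: it has order $c(d)^n$ for odd $d$ and order $n\,c(d)^n$ for even $d$. The proof has parallels with the local-view method that Davies, Jenssen, Perkins and Roberts used for the Potts model.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. For a connected graph $G$, let $\tau(G)$ be the number of spanning trees and $\mu(G)=|E(G)|-|V(G)|+1$ the cyclomatic number. Write $d_v$ for the degree of $v$ and $\Gamma(v)$ for its neighbourhood.

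Let $\tau_{\min}(n,d)$ be the minimum of $\tau$ over connected $d$-regular graphs on $n$ vertices, where $dn$ is even. Put
$$c(d)=\liminf_{n\to\infty}\tau_{\min}(n,d)^{1/n},\qquad T=T_d=\tau(K_{d+1}-e)=(d-1)(d+1)^{d-2}.$$

### Previous results

McKay [5] found the growth rate of the corresponding maximum in 1983. The following was known about the minimum.

* Alon [1], who credits the problem to Sarnak, proved $(1-o(1))d\le c(d)\le T^{1/(d+1)}$. He asked for the exact value of $c(d)$.
* Kostochka [3] proved $c(3)=2^{3/4}$. He also proved $\tau(G)\ge \delta^{-O(n\log\delta/\delta)}\prod_v d_v$ for connected graphs of minimum degree $\delta\ge2$. This gives $c(d)\ge d-O(\log^2d)$.
* Sereni and Yilma [8] proved $c(4)=75^{1/5}$ in 2024.

Xu and Xu [9], writing in May 2026, record the problem as open for $d\ge5$.

### New results

**Theorem 1.** *Let $d\ge5$. Every connected $d$-regular graph $G$ on $n$ vertices satisfies*
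$$\tau(G)\ge\frac{d+1}{d-1}\,T^{n/(d+1)},$$
*with equality for $K_{d+1}$. As $n\to\infty$ with $dn$ even,*
$$\tau_{\min}(n,d)=\begin{cases}\Theta_d\big(T^{n/(d+1)}\big)&\text{if $d$ is odd},\\ \Theta_d\big(n\,T^{n/(d+1)}\big)&\text{if $d$ is even}.\end{cases}$$
*In particular, $c(d)=T^{1/(d+1)}$.*

Together with [3, 8], this answers Alon's question for every $d\ge3$. Theorem 1 rests on an exact inequality. The *pieces* of a connected graph are the components left when all its bridges are deleted.

**Theorem 2.** *Let $d\ge5$ and $\beta=T^{2/((d+1)(d-2))}$. If $G$ is connected, has maximum degree at most $d$, and is not $d$-regular, then*
$$\tau(G)\ge\beta^{\mu(G)}.$$
*Equality holds if and only if every piece of $G$ is a single vertex or a copy of $K_{d+1}-e$.*

We also remove a factor $\log\delta$ from the exponent in Kostochka's general bound.

**Theorem 3.** *If $G$ is connected, has $n$ vertices, and has minimum degree at least $\delta\ge1$, then*
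$$\tau(G)\ge(\delta+1)^{-2(n-1)/\delta}\prod_v(d_v+1),$$
*with equality for $K_{\delta+1}$.*

Robson [6] conjectured that $K_{d+1}$ minimises $\tau^{1/\mu}$ among connected graphs of maximum degree at most $d$. The cases $d=3,4$ follow from [3, 8], and we obtain all larger $d$.

**Corollary 4.** *For $d\ge5$, every connected graph $G$ of maximum degree at most $d$ has $\tau(G)\ge(d+1)^{2\mu(G)/d}$, with equality for $K_{d+1}$.*

### Method

Davies, Jenssen, Perkins and Roberts [2] bound a partition function through its logarithmic derivative. They express this derivative in terms of a *local view*: a vertex, its neighbours, and the number of boundary vertices of each type that each neighbour sees. They add multiples of consistency identities between a vertex and its neighbours, choose the multipliers to give equality on the extremal graph, and integrate.

Our argument also uses a local view, and resembles a discrete version of this scheme. Our partition function counts spanning forests rooted at a growing set $S$. Its logarithmic increment is the logarithm of an effective conductance, and the local view records how many neighbours in $S$ a vertex and each of its neighbours have. Consistency says that the count at a vertex equals the number of earlier steps at which it was a neighbour of the chosen vertex. The multipliers correspond to the weights $\omega_v$ of Section 3.

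Two ideas come from other earlier work. When $S$ is dominating, Lemma 5 below is a Gaussian case of the clique inequality of Sah, Sawhney, Stoner and Zhao [7], and our choice of vertex in its proof follows theirs. Proving a bound exponential in $\mu$ by reduction to smaller graphs is the approach of [3, 6, 8].

## 2. Electrical preliminaries

We use standard facts about electrical networks [4, Chapters 2 and 4]. Let $G$ be connected with vertex set $V$, and give each edge unit conductance. For $\emptyset\ne S\subseteq V$ and $v\notin S$, let $C(v,S)=1/R(v,S)$ be the effective conductance between $v$ and $S$.

Write $\mathcal E_G(\varphi)=\sum_{xy\in E(G)}(\varphi(x)-\varphi(y))^2$. Then $C(v,S)=\mathcal E_G(\varphi)$ for the *voltage* $\varphi:V\to[0,1]$, which is $1$ at $v$, is $0$ on $S$, and is harmonic elsewhere. Deleting edges cannot increase conductance, and identifying vertices cannot decrease it. Effective resistance satisfies the triangle inequality. By Thomson's principle, it is at most the energy of any unit flow.

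If $e=ab$ is not a bridge, then
$$\tau(G)=\big(1+R_{G-e}(a,b)\big)\tau(G-e),\qquad R_G(a,b)=1-\frac{\tau(G-e)}{\tau(G)}.\tag{1}$$

Let $Z(S)$ be the determinant of the Laplacian with the rows and columns of $S$ deleted. The matrix-tree theorem and Cramer's rule give
$$Z(\{r\})=\tau(G),\qquad Z(V)=1,\qquad Z(S)=C(v,S)\,Z(S\cup\{v\}).\tag{2}$$

The *level* of $u\notin S$ is $j_u=|\Gamma(u)\cap S|$. Keep only the edges at $v$ and the edges from $\Gamma(v)$ to $S$. The series and parallel laws then give the local-view bound
$$C(v,S)\ge j_v+\sum_{u\in\Gamma(v)\setminus S}\frac{j_u}{j_u+1}.\tag{3}$$

## 3. The local inequality

For $0<j<M$, put
$$h_M(j)=\frac{\log(M/j)}{M-j}=\int_0^\infty\frac{dt}{(j+t)(M+t)}.$$
For $j+1<M$, put
$$D_M(j)=h_M(j)-h_M(j+1)=\int_0^\infty\frac{dt}{(j+t)(j+1+t)(M+t)}.\tag{4}$$
Both functions decrease in $j$ and in $M$. Let $p_i=h_{i+1}(1)=\log(i+1)/i$, a decreasing convex function of $i$.

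Suppose $G$ has minimum degree at least $\delta\ge1$. For $1\le j\le d_v$, define
$$\omega_v(j)=\log(d_v+1)-h_{d_v+1}(j)=\frac{\log j+(d_v-j)\log(d_v+1)}{d_v-j+1}.$$
Define also $\omega_v(0)=\omega_v(1)-p_\delta$. These weights make the next lemma an equality for complete graphs.

**Lemma 5.** *For every nonempty $S\subseteq V$, we have $\log Z(S)\ge\sum_{u\notin S}\omega_u(j_u)$.*

*Proof.* Use induction on $|V\setminus S|$. The case $S=V$ is trivial. Otherwise, among vertices of positive level choose $v$ with $K=d_v-j_v$ largest. Put $a=j_v$ and $M=d_v+1=a+K+1$. By (2) and induction, it suffices to prove
$$\log C(v,S)+\sum_{u\in\Gamma(v)\setminus S}\big(\omega_u(j_u+1)-\omega_u(j_u)\big)\ge\omega_v(a).$$
If $K=0$, both sides equal $\log a$.

Let $K\ge1$ and put $y_u=j_u/(j_u+1)$. By (3) and concavity, $\log C(v,S)\ge\frac1K\sum_u\log(a+Ky_u)$. It is therefore enough to show, for each $u\in\Gamma(v)\setminus S$, that
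$$\log(a+Ky_u)+K\big(\omega_u(j_u+1)-\omega_u(j_u)\big)\ge\omega_v(a).\tag{5}$$

If $j_u=0$, then (5) holds because $\omega_v(a)-\log a=Kh_M(a)\le Kp_\delta$.

Suppose $j=j_u\ge1$, and write $y=y_u$. We have
$$a+Ky=\frac{K\cdot yM+(K+1-Ky)a}{K+1},\qquad K+1-Ky=\frac{j+K+1}{j+1}.$$
The AM–GM inequality gives
$$\log(a+Ky)\ge\omega_v(a)+\frac{K\log\frac j{j+1}+\log\frac{j+K+1}{j+1}}{K+1}=\omega_v(a)-KD_{j+K+1}(j).$$
The choice of $v$ gives $d_u\le j+K$. Hence $\omega_u(j+1)-\omega_u(j)=D_{d_u+1}(j)\ge D_{j+K+1}(j)$, and (5) follows. ∎

**Proof of Theorem 3.** Apply Lemma 5 with $S=\{r\}$. Since $\omega_v(1)\ge\log(d_v+1)-p_\delta$, we get
$$\log\tau(G)\ge\sum_{v\ne r}\log(d_v+1)-2(n-1)p_\delta+d_rp_\delta .$$
Finally, $d_rp_\delta\ge d_rp_{d_r}=\log(d_r+1)$. Equality for $K_{\delta+1}$ is Cayley's formula. ∎

## 4. Constants

From now on fix $d\ge5$. Put $N=d+1$ and $p=\frac12\log\beta=\frac{\log T}{N(d-2)}$. For connected $G$, define
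$$f(G)=\log\tau(G)-\mu(G)\log\beta=\log\tau(G)-2p-\sum_v(d_v-2)p .$$
The function $f$ is additive over pieces, and $f(K_1)=f(K_{d+1}-e)=0$.

Set
$$\varepsilon=\log\frac{d+1}{d-1},\qquad \sigma(i)=(i-1)p_i-(i-2)p,\qquad \sigma=\sigma(d),$$
$$A=2p-\varepsilon,\qquad B=\sigma(d-1)-\sigma,\qquad \Lambda=A-B,$$
$$\Delta_j=D_N(j),\qquad s=\sigma-\Delta_1,\qquad g(k)=\log\frac k2+\varepsilon-ks,\qquad X_k=ks-\varepsilon+\frac\Lambda2 .$$
Here $A=-f(K_{d+1})$ is the deficit we must overcome. In Section 5, a vertex of degree less than $d$ will contribute $B$, and each step of an exploration will contribute more than $\Lambda/2$.

From $\log T=d(d-1)p_d-\varepsilon$ and $d(d-1)=N(d-2)+2$, we get $A=d(d-1)(p-p_d)$. Hence
$$\sigma=p-\frac Ad,\qquad \Delta_1=\frac{\log2-p_d}{d-1},\qquad (d-1)s=\log\frac N2-\frac{d-2}{d}A.\tag{6}$$

Choose $\lambda$ from Table 1, and put
$$\rho=1-\frac1\lambda,\qquad \gamma=\frac2{\lambda^2-1},\qquad \kappa=1+\frac{\gamma(1+\gamma)}{2+3\gamma},$$
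$$U_0=-\log(2\rho),\qquad U_1=-\log\Big(\rho+\frac12\Big)-\frac{\log(4/3)}N,\qquad U_2=\Big(1-\frac2N\Big)\log\kappa .$$

**Table 1.** The last four columns are lower bounds.

| $d$ | $\lambda$ | $\frac12\log\lambda$ | $U_0$ | $U_1$ | $U_2$ |
|---|---|---|---|---|---|
| 5 | 2.12 | .37570 | −.056 | −.076 | .144 |
| 6 | 1.96 | .33647 | .020 | −.031 | .182 |
| 7 | 1.84 | .30488 | .090 | .008 | .220 |
| 8 | 1.76 | .28265 | .146 | .038 | .252 |
| 9–14 | 1.69 | .26236 | .202 | .067 | .284 |
| ≥ 15 | 1.50 | .20273 | .405 | .164 | .417 |

The following numerical facts are proved in Section 7.

**Lemma 6.** *For every $d\ge5$:*

* **(a)** $\beta<\lambda<2+1/d$ and $0<\Lambda<\min(2B,\,0.2)$. Also $\sigma(i)\ge\sigma+B$ for $2\le i\le d-1$.
* **(b)** $g(3)>\Lambda/2$, and $g(k)>\Lambda$ for $4\le k\le d$.
* **(c)** $X_1<\min(U_0,U_1)$ and $X_2<U_2$.
* **(d)** $X_2+0.1<\log\frac{2N}{N+3}$. Also $X_1+0.1<\log\frac98$ if $d\le7$, and $X_1+0.1<U_0$ if $d\ge8$.

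## 5. Irreducible graphs

Call a set $F$ of one or two edges of a connected graph $G$ *heavy* if $G-F$ is connected and $\tau(G)>\lambda^{|F|}\tau(G-F)$. In that case
$$f(G)>f(G-F)+\log(\lambda/\beta)>f(G-F).\tag{7}$$
Call $G$ *irreducible* if it is connected and bridgeless, has at least two vertices, has maximum degree at most $d$, and has no heavy set. Throughout this section $G$ is irreducible.

**Lemma 7.** *The graph $G$ is 3-edge-connected, and $R(a,b)\le\rho$ for every edge $ab$. For every set $F$ of two edges and every $\varphi:V\to\mathbb R$, we have $\mathcal E_{G-F}(\varphi)\ge\lambda^{-2}\mathcal E_G(\varphi)$.*

*Proof.* Suppose $\{e,e'\}$ is an edge cut, with $e=ab$. Then $e'$ is a bridge of $G-e$ separating $a$ from $b$. Since $G$ is simple, one of $a,b$ is not an end of $e'$. Thus $R_{G-e}(a,b)\ge1+1/d$. By (1) and Lemma 6(a), the set $\{e\}$ is heavy, a contradiction.

The resistance bound follows from (1).

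For the last claim, let $L$ and $L'$ be the Laplacians of $G$ and $G-F$ with the same row and column deleted. The eigenvalues of $L^{-1/2}L'L^{-1/2}$ lie in $(0,1]$. Their product is $\tau(G-F)/\tau(G)\ge\lambda^{-2}$, so each is at least $\lambda^{-2}$. ∎

### The gain of one step

Let $v$ be at distance exactly two from a nonempty set $S$. Let $u_1,\dots,u_k$ be its neighbours of positive level, with levels $j_1,\dots,j_k$. Write $C=C(v,S)$, and define
$$\operatorname{gain}(v,S)=\log C+\varepsilon-k\sigma+\sum_{i=1}^k\Delta_{j_i}.$$
If all the $j_i$ equal $1$, then
$$\operatorname{gain}(v,S)=g(k)+\log(2C/k)=\log C-X_k+\Lambda/2.\tag{8}$$

**Lemma 8.** *We always have $\operatorname{gain}(v,S)>\Lambda/2$. If $k\ge4$, then $\operatorname{gain}(v,S)>\Lambda$.*

*Proof.* By (4),
$$\Delta_1-\Delta_j\le\frac1N\int_0^\infty\Big(\frac1{(1+t)(2+t)}-\frac1{(j+t)(j+1+t)}\Big)dt=\frac1N\log\frac{2j}{j+1}.$$
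Therefore
$$\operatorname{gain}(v,S)\ge\log C+\varepsilon-ks-\frac1N\sum_i\log\frac{2j_i}{j_i+1}.\tag{9}$$
By (3), $C\ge\sum_i j_i/(j_i+1)\ge k/2$. By concavity, the sum in (9) is at most $k\log(2C/k)$. So
$$\operatorname{gain}(v,S)\ge g(k)+\Big(1-\frac kN\Big)\log\frac{2C}k\ge g(k).\tag{10}$$
Lemma 6(b) now settles all $k\ge3$.

*The case $k=1$.* Put $j=j_1$. Lemma 7 and the triangle inequality, with $S$ identified to a point, give $1/C\le\rho+\min(\rho,1/j)$. If $j=1$, the gain is at least $U_0-X_1+\Lambda/2$. If $j\ge2$, put $z=1/j$. By (9), the gain is at least
$$-\log(\rho+z)-\frac1N\log\frac2{1+z}-X_1+\frac\Lambda2 .$$
This decreases in $z$, so it is at least $U_1-X_1+\Lambda/2$. Lemma 6(c) finishes both subcases.

*The case $k=2$.* Since $g(2)=\Lambda/2-X_2$, it suffices by (10) and Lemma 6(c) to show $C\ge\kappa$.

Let $\varphi$ be the voltage and put $t_i=\varphi(u_i)$, where $t_1\ge t_2$. Choose $r_i\in\Gamma(u_i)\cap S$, and let $P=\{vu_1,vu_2,u_1r_1,u_2r_2\}$. Let $\varphi_1,\varphi_2,\varphi_3$ be the truncations of $\varphi$ to the intervals $[t_1,1]$, $[t_2,t_1]$, $[0,t_2]$. Let $\ell_1,\ell_2,\ell_3$ be the lengths of these intervals.

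Each $\varphi_i$ changes by $\ell_i$ along two edges of $P$ and is constant along the other two. Applying Lemma 7 to the first two edges gives $\mathcal E_{G-P}(\varphi_i)\ge\gamma\ell_i^2$.

Along any edge, the increments of the $\varphi_i$ have the same sign and sum to the increment of $\varphi$. Hence $\mathcal E_{G-P}(\varphi)\ge\gamma\sum_i\ell_i^2$. Writing $\ell=\ell_2$, we obtain
$$C\ge\sum_{i=1}^2\big((1-t_i)^2+t_i^2\big)+\gamma\sum_{i=1}^3\ell_i^2\ge1+(1+\gamma)\ell^2+\frac\gamma2(1-\ell)^2.$$
The minimum of the last expression over $\ell$ is $\kappa$. ∎

### Summing the gains

An *exploration* from a vertex $r$ starts with $S_0=\{r\}$. While $S_{i-1}$ is not dominating, choose any $v_i$ at distance two from it and put $S_i=S_{i-1}\cup\{v_i\}$. The process ends at an independent dominating set $S=S_q$. Call a vertex *deficient* if its degree is less than $d$.

**Lemma 9.** *If exactly $b$ deficient vertices lie outside $S$, then*
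$$f(G)\ge-A+bB+\frac Ad\sum_{v\in S}(d-d_v)+\sum_{i=1}^q\operatorname{gain}(v_i,S_{i-1}).\tag{11}$$

*Proof.* By (2) and Lemma 5,
$$\log\tau(G)\ge\sum_{i=1}^q\log C(v_i,S_{i-1})+\sum_{u\notin S}\omega_u(j_u),$$
where the final levels $j_u$ are all positive.

Write $\omega_u(j_u)$ as $\omega_u(1)$ plus its successive increments. The increment from level $j\ge1$ to level $j+1$ is $D_{d_u+1}(j)\ge\Delta_j$. Assign it to the step at which it occurs. If $k_i$ is the value of $k$ at step $i$, this gives
$$\log\tau(G)\ge\sum_{u\notin S}\omega_u(1)+\sum_{i=1}^q\big(\operatorname{gain}(v_i,S_{i-1})-\varepsilon+k_i\sigma\big).$$

We have $\omega_u(1)-(d_u-2)p=\sigma(d_u)$, and all degrees are at least $3$. Also $|V\setminus S|=d_r+\sum_i(d_{v_i}-k_i)$. Lemma 6(a) therefore gives
$$\sum_{u\notin S}\sigma(d_u)\ge bB+\sigma\Big(d_r+\sum_i(d_{v_i}-k_i)\Big).$$
Substituting into the definition of $f$, we get
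$$f(G)\ge bB-(p-\sigma)\sum_{v\in S}d_v+q(2p-\varepsilon)+\sum_i\operatorname{gain}(v_i,S_{i-1}).$$
This is (11), since $p-\sigma=A/d$, $2p-\varepsilon=A$ and $|S|=q+1$. ∎

A dominating set has at least $|V|/N$ vertices. So Lemmas 8 and 9 show that every irreducible graph, regular or not, satisfies
$$f(G)\ge\eta|V|-\theta,\qquad\text{where }\ \eta=\frac{\Lambda}{2N},\quad \theta=A+\frac\Lambda2.\tag{12}$$
This also holds for $K_1$.

**Proposition 10.** *If $G$ is irreducible, is not $d$-regular, and is not $K_{d+1}-e$, then $f(G)>0$.*

*Proof.* Let $r$ be a neighbour of a deficient vertex. Then every exploration from $r$ has $b\ge1$. Recall that $A=B+\Lambda$ and $\Lambda<2B$. By (11) and Lemma 8, we are done if some exploration satisfies one of the following:

* $q\ge2$;
* $q=1$ and $b\ge2$;
* $b\ge3$;
* one of its steps has gain greater than $\Lambda$.

Let $W=V\setminus(\Gamma(r)\cup\{r\})$, and suppose first that $W=\emptyset$. If $|V|\le d$, all neighbours of $r$ are deficient, so $b=d_r\ge3$. If $|V|=d+1$, the complement of $G$ has at least two edges, none of them at $r$. Again $b\ge3$.

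We may therefore assume that $W\ne\emptyset$ and that every exploration from $r$ has $q=b=1$. By Lemma 8, we may also assume that its single step has $k\le3$.

Let $v$ be a possible choice of $v_1$. Then $v$ is adjacent to every other vertex of $W$, and so $|W|\le d$. Every other vertex of $W$ has degree $d$. It thus has a neighbour in $\Gamma(r)$ and is also a possible choice of $v_1$. It follows that $W$ is a clique, and that all its vertices have degree $d$ if $|W|\ge2$.

If $W=\{v\}$, then $d_v=k\le3$, and (11) gives $f(G)>-\Lambda/2+2A/5$. This is positive because $A>3\Lambda/2$.

Now suppose $|W|\ge2$. Every vertex of $W$ has exactly $k=N-|W|$ neighbours in $\Gamma(r)$. Define a unit flow from $v$ to $r$ as follows.

* Send $1/N$ from $v$ to each of the other $d-k$ vertices of $W$.
* Send $1/(kN)$ along each edge from $W\setminus\{v\}$ to $\Gamma(r)$.
* Send $(k+1)/(kN)$ along each edge from $v$ to $\Gamma(r)$.
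* Each $u\in\Gamma(r)$ sends the total amount $a_u$ that it receives directly to $r$.

We have $\sum_u a_u=1$ and $a_u\le\frac{(k+1)+(d-k)}{kN}=\frac1k$. Thomson's principle gives
$$R(v,r)\le\frac{k+1}{kN}+\sum_ua_u^2\le\frac{N+k+1}{kN}.\tag{13}$$
We show that the gain exceeds $\Lambda$. Here $S_0=\{r\}$, so (8) applies. Recall that $\Lambda/2<0.1$.

If $k=3$, then $C\ge9/5$, so the gain is at least $g(3)+\log(6/5)>\Lambda$.

If $k=2$, then $C\ge2N/(N+3)$, and Lemma 6(d) applies.

If $k=1$ and $d\ge8$, then $C\ge1/(2\rho)$ by Lemma 7, and Lemma 6(d) applies again.

Finally, let $k=1$ and $5\le d\le7$. Then $|W|=d$, and each vertex of $\Gamma(r)$ has at most $d-1$ neighbours in $W$. So at least two vertices of $\Gamma(r)$ have neighbours in $W$. Choose $v$ so that its neighbour in $\Gamma(r)$ has at most $d/2$ neighbours in $W$. Then $a_u\le(N-2)/N$ for every $u$, whence $\sum_u a_u^2\le((N-2)^2+4)/N^2$. The first inequality in (13) gives
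$$R(v,r)\le1-\frac2N+\frac8{N^2}\le\frac89 .$$
Lemma 6(d) completes the proof. ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** We prove $f(G)\ge0$, with the stated equality cases, by induction on the number of edges. The claim holds for $K_1$ and for $K_{d+1}-e$.

If $G$ has a bridge, each piece has fewer edges and is not $d$-regular. The claim then follows from additivity. If $G$ is any other bridgeless graph satisfying the hypotheses, it either has a heavy set or is irreducible. In the first case, $f(G)>0$ by (7) and induction. In the second, $f(G)>0$ by Proposition 10. ∎

**Proof of Corollary 4.** For $d$-regular $G$, this is Theorem 3 with $\delta=d$. Otherwise apply Theorem 2. Since $A>0$, we have $p>p_d$, that is, $\beta>(d+1)^{2/d}$. ∎

**Proof of Theorem 1.** Let $G$ be connected and $d$-regular on $n$ vertices.

*The general lower bound.* Choose an edge $e=ab$ that is not a bridge. Since $\mu(G-e)=n(d-2)/2$, Theorem 2 gives $\tau(G-e)\ge T^{n/N}$. Identifying all vertices other than $a$ and $b$ shows that $R_{G-e}(a,b)\ge2/(d-1)$. Now (1) gives $\tau(G)\ge\frac{d+1}{d-1}T^{n/N}$.

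*The extra factor for even $d$.* In this case $G$ has no bridge. Since $\beta^{\mu(G)}=\beta T^{n/N}$, we must show that $f(G)\ge\log n-O_d(1)$.

Delete heavy sets successively until none remains. Suppose this takes $m$ deletions and leaves a connected graph $H$ with $x$ bridges. A heavy set of a piece would be heavy in $H$, so each of the $x+1$ pieces is irreducible or a single vertex. By (7) and (12),
$$f(G)\ge f(H)\ge\eta n-\theta(x+1).$$
This suffices if $x\le\eta n/(2\theta)$.

Otherwise $m\ge1$, and $f(H)\ge0$ by Theorem 2. Some deletion, say of $F$ from $H'$, creates at least $x/m$ new bridges. Each new bridge separates the ends of an edge of $F$ in $H'-F$. So the ends of some edge of $F$ have resistance at least $x/(2m)$ in $H'-F$. By (1), $\tau(H')\ge\frac x{2m}\tau(H'-F)$. Applying (7) to the other deletions gives
$$f(G)\ge\log\frac{x}{2m}-2\log\beta+(m-1)\log\frac\lambda\beta.$$
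Here $x>\eta n/(2\theta)$, and $(m-1)\log(\lambda/\beta)-\log m$ is bounded below in terms of $d$. Hence $f(G)\ge\log n-O_d(1)$.

*Upper bounds.* We use chains of copies of $K_{d+1}-e$, as in [1]. Take a connected $d$-regular graph $G_0$ of order $n_0$. Replace one edge by a chain of $q$ such copies, joined through their vertices of degree $d-1$ by $q+1$ new edges. The result is a connected $d$-regular graph of order $n=n_0+qN$.

If the replaced edge was a bridge, the new graph has exactly $\tau(G_0)T^q$ spanning trees. Otherwise it has at most $n\,\tau(G_0)T^q$, by (1) applied to a joining edge.

For even $d$, connected $d$-regular circulants exist for all orders $n_0\ge N$. Fix one in each residue class modulo $N$.

For odd $d$, we need $G_0$ to have a bridge. For any odd $m\ge d+2$, take the circulant on $\mathbb Z_m$ with differences $\pm1,\dots,\pm\frac{d-1}2$. Add the edges $\{i,i+\frac{m-1}2\}$ for $1\le i\le\frac{m-1}2$. One vertex now has degree $d-1$, and the others have degree $d$. Joining two such graphs by a bridge gives a suitable $G_0$ of any even order at least $2d+4$. Fix one in each even residue class modulo $N$.

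These graphs give the required upper bounds for all large admissible $n$. ∎

## 7. Proof of Lemma 6

The function $g$ is concave, so the second part of (b) needs checking only at $k=4$ and $k=d$.

The function $\sigma(i)=\log(i+1)-p_i-(i-2)p$ is also concave. We have $\sigma(d-1)=\sigma+B$ and $\sigma(2)=\frac12\log3>0.549$. The inequalities $0<\Lambda<2B$ imply $A>0$, and hence $\sigma<p$. Given these, the last part of (a) follows from $p+B<0.549$.

### The range $5\le d\le14$

Table 2 evaluates the closed formulas of Section 4. Each entry is correct to within one unit in its last place.

**Table 2.**

| $d$ | $p$ | $s$ | $B$ | $\Lambda$ | $g(3)$ | $g(4)$ | $g(d)$ | $X_1$ | $X_2$ |
|---|---|---|---|---|---|---|---|---|---|
| 5 | .37564 | .2228 | .1493 | .1965 | .1426 | .2075 | .2079 | −.0844 | .1383 |
| 6 | .33547 | .2060 | .1473 | .1872 | .1241 | .2058 | .1993 | −.0369 | .1690 |
| 7 | .30472 | .1927 | .1439 | .1778 | .1149 | .2099 | .1912 | −.0060 | .1867 |
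| 8 | .28017 | .1818 | .1400 | .1691 | .1115 | .2174 | .1835 | .0150 | .1967 |
| 9 | .25996 | .1723 | .1358 | .1610 | .1116 | .2270 | .1763 | .0297 | .2020 |
| 10 | .24296 | .1641 | .1316 | .1537 | .1140 | .2376 | .1695 | .0402 | .2043 |
| 11 | .22840 | .1567 | .1275 | .1470 | .1176 | .2486 | .1632 | .0479 | .2046 |
| 12 | .21575 | .1501 | .1236 | .1409 | .1221 | .2597 | .1573 | .0535 | .2037 |
| 13 | .20464 | .1442 | .1198 | .1353 | .1271 | .2706 | .1518 | .0577 | .2019 |
| 14 | .19479 | .1387 | .1162 | .1303 | .1323 | .2813 | .1466 | .0608 | .1995 |

All the claims follow by comparing Tables 1 and 2. For (d), note that $\log\frac98>0.117$, and that $\log\frac{2N}{N+3}$ exceeds $0.287$ for $d=5$ and $0.336$ for $d\ge6$.

### The range $d\ge15$

Put
$$t=\frac1d,\qquad x=p_d-\log\frac{d+1}d,\qquad y=p_d-\log\frac d{d-1}.$$
Since $p_d>1/(d-1)$, we have $0<y<x$. The definitions give $p_{d-1}-p_d=x/(d-1)$ and
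$$p-p_d=\frac{x+y}{N(d-2)},\qquad B=x-\frac x{d-1}+(p-p_d),\qquad \Lambda=y+\frac x{d-1}+(p-p_d).$$
Consequently
$$0<p-p_d<\frac x{104},\qquad \frac{13}{14}x<B<x,\qquad 0<\Lambda<1.09x,\qquad A=x+y+2(p-p_d)<2.02x.$$

Concavity gives $\log(d+1)\le\log16+(d-15)/16$. Together with $\log(1+t)\ge\frac{29}{30}t$, this yields
$$p_d\le\tfrac1{16}+1.836t<0.185,\qquad x\le\tfrac1{16}+0.87t<0.121.$$
Thus $p<0.19$, and (a) follows.

By (6), $s<\frac{\log(N/2)}{d-1}\le\frac{15}{14}(p_d-t\log2)$. So we have
$$s<0.07+1.25t,\qquad \Lambda<0.07+t,\qquad \varepsilon>2t.$$
Since $t\le1/15$, these give
$$X_1<0.105,\qquad X_2<0.242,\qquad X_3<0.395<\log\tfrac32,\qquad X_4+\tfrac\Lambda2<0.62<\log2.$$
The first two bounds prove (c) and (d), using Table 1 and $\log\frac{2N}{N+3}\ge\log\frac{32}{19}>0.52$. The last two prove $g(3)>\Lambda/2$ and $g(4)>\Lambda$.

Finally, (6) and the formula for $B$ give
$$g(d)-\Lambda=\frac{\log2-p_d-x}{d-1}-\frac Ad+\log\frac{d^2}{d^2-1}>\frac{\log2-p_d-x-A}{d-1}.$$
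This is positive, because $p_d+x+A<0.185+0.121+0.245<\log2$. ∎
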